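\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mt}{M_{\mathrm{Tx}}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{\Large Blind Interference Alignment by Counting: A Short Proof of the Degrees of Freedom of Groupcast and MapReduce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Jafar determined the degrees of freedom (DoF) of a broadcast channel with groupcast messages, blind transmit antennas and reconfigurable receive antennas, and derived DoF results for wireless MapReduce from it. Their scheme combines recursively generated switching patterns, an outer maximum distance separable (MDS) code, and a separate phase for learning the interference. We give a proof of their theorems that needs none of these. The receivers run through all combinations of their modes, and the transmitter sends generic linear combinations subject to one rule about which symbols may appear. In each mode, a receiver then has as many equations as unknowns, and overwriting one coordinate of an index matches the unknowns to the equations. A single information inequality gives the converse for both groupcast and MapReduce.
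\end{abstract}

\section{Introduction}
Distributed computation produces traffic in which many nodes want, or already hold, overlapping pieces of data. The Shuffle phase of wireless MapReduce \cite{LCW} is a leading example. Interference alignment suits such traffic, but it usually requires precise channel state information at the transmitters (CSIT).

Blind interference alignment (BIA) \cite{Jafar} removes this requirement. Gou, Wang and Jafar \cite{GWJ} showed that $K$ receivers, each switching one antenna among $M$ modes, can obtain a total of $MK/(M+K-1)$ DoF from an $M$-antenna transmitter without CSIT. Their principle is to repeat a vector of symbols while its intended receiver changes modes and the other receivers do not. Linear DoF for more general antenna configurations were found in \cite{YJK}.

Lu and Jafar \cite{LJ} extended BIA to broadcast with groupcast messages (BCGM), where each set of $G$ receivers wants a common message, and then to MapReduce. To our knowledge theirs is the only previous proof of these results. It keeps the precoders of \cite{GWJ}, which are indexed by the messages, and so it must find switching patterns that respect all the overlapping demands. An iterative algorithm produces the patterns, and an inductive lemma verifies them. An MDS code then separates the desired messages, and a final phase supplies the interference terms to be cancelled.

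We work in the opposite order. We first fix the most naive switching patterns, and then let them dictate where each symbol may be sent.

\subsection{A Motivating Example}
Take two transmit antennas and two receivers, Rx-1 and Rx-2, each with two modes and a private message. Encode the first message into four vectors $\bu_{11},\bu_{12},\bu_{21},\bu_{22}\in\mathbb{C}^2$, and the second into four vectors $\bv_{ij}$. For every pair $(b_1,b_2)\in\{1,2\}^2$, spend three slots with Rx-1 in mode $b_1$ and Rx-2 in mode $b_2$. In these slots send generic linear combinations of
\[
\bu_{1b_2},\quad \bu_{2b_2},\quad \bv_{b_11},\quad \bv_{b_12}.
\]
Rx-1 spends six slots in mode 1. In them it meets only six vectors, namely the four $\bu_{ij}$ together with $\bv_{11}$ and $\bv_{12}$. Each contributes one scalar unknown, its product with the mode-1 channel vector.

Assign $\bu_{11},\bu_{21},\bv_{11}$ to the three slots with modes $(1,1)$, and $\bu_{12},\bu_{22},\bv_{12}$ to the three slots with modes $(1,2)$. Every unknown now has its own equation in which it occurs, so the $6\times6$ system is generically invertible. The same happens in mode 2 and at Rx-2. Each receiver thus sees its own vectors through both modes, and $16$ symbols are delivered in $12$ slots. This is the optimal sum-DoF $4/3$. The general proof is the same count.

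\subsection{Overview of Contribution}
We prove Theorems 1 and 2 of \cite{LJ} and their corollaries for all parameter values. Beyond linear algebra and elementary integration, we use only the channel coding theorem and the basic information inequalities \cite{CT}.
\begin{itemize}
\item \textbf{Achievability: one matching.} Lemma \ref{lem:align} replaces the switching algorithm, its verification, the MDS code and the cancellation phase. Its scheme has one phase, and a receiver treats desired and undesired symbols alike when it solves its equations.
\item \textbf{Converse: one inequality.} Lemma \ref{lem:conv} covers the settings with and without side-information. For MapReduce, keeping one message per group replaces the telescoping entropy bounds of \cite{LJ}.
\end{itemize}

The new element is the construction and count in Lemma \ref{lem:align}. The following ideas are borrowed. The alignment principle is that of \cite{GWJ}. Organizing signals by the set of receivers at which they interfere is common when CSIT is perfect \cite{HND,BW}, and indexing symbols by strings of digits is familiar from storage codes \cite{TWB,YB}. That a perfect matching makes a generic determinant nonzero is classical \cite{Edmonds}, and such determinants are made nonzero simultaneously as in network coding \cite{KM}. The passage from groupcast to MapReduce by superposition is from \cite{LJ}. Our converse uses the statistically equivalent receiver copies of \cite{LJ}, which have a precedent in compound channels \cite{WSK}, together with the acyclic-set argument of index coding \cite{BBJK}.

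Section \ref{sec:bcgm} treats BCGM, with achievability proved in Section \ref{sec:ach}. Section \ref{sec:usi} treats unicast with side-information (USI) and MapReduce, and Section \ref{sec:concl} concludes. The converses are in Appendix \ref{app:conv}. Appendix \ref{app:short} is an optional refinement that shortens the precoding block.

\emph{Notation:} We write $[n]=\{1,\dots,n\}$. A \emph{group} is a subset $\cS\subseteq[K]$ of size $G$, where $1\le G\le K$. The number of groups, and the number that contain a given $k$, are
\[
N=\binom{K}{G},\qquad \nu=\binom{K-1}{G-1}=\frac{GN}{K}.
\]
We also put $\Delta=M\nu+(N-\nu)=(M-1)\nu+N$.

\section{Broadcast with Groupcast Messages (BCGM)}\label{sec:bcgm}
\subsection{Problem Formulation}\label{sec:model}
The model is that of \cite{LJ}. There are $\Mt$ transmit antennas, each with power constraint $P$, and $K$ receivers, each with one antenna that has $M$ modes. In slot $t$, Rx-$k$ uses mode $m_k(t)\in[M]$ and observes
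\begin{equation}
y_k(t)=\bh_k^{[m_k(t)]}(t)\,\bx(t)+z_k(t),
\end{equation}
where $\bx(t)\in\mathbb{C}^{\Mt}$ is the input and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The switching patterns $m_k(\cdot)$ are part of the code and are fixed in advance.

The row vectors $\bh_k^{[m]}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. They are constant over coherence blocks of $\T_c$ slots, and independent across receivers, modes and blocks. Each receiver knows its own channel vectors, and the input depends on the messages alone. Within a block, $\bH_k$ denotes the $M\times\Mt$ matrix with rows $\bh_k^{[1]},\dots,\bh_k^{[M]}$.

In the $(K,G,M)$ BCGM setting, $\Mt=M$. There is an independent uniform message $W_\cS$ for every group $\cS$, desired by all Rx-$k$ with $k\in\cS$. Rates are achievable if all error probabilities vanish as the code length $\T$ grows. A message whose rate is $d\log P+o(\log P)$ as $P\to\infty$ has $d$ DoF. The sum-DoF is the supremum of the total over all messages.

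As in \cite{LJ}, the coherence time is taken to be long compared with the precoding block length $\T_p$. Precisely, our upper bounds hold for every $\T_c$. Our lower bounds hold as stated when $\T_p$ divides $\T_c$. Otherwise the leftover slots multiply them by $\lfloor \T_c/\T_p\rfloor\T_p/\T_c$, which tends to $1$ as $\T_c\to\infty$.

\subsection{Result: Sum-DoF of the BCGM Setting}
\begin{theorem}[{\cite[Theorem 1]{LJ}}]\label{thm:bcgm}
The $(K,G,M)$ BCGM setting has sum-DoF
\[
\frac{NM}{(M-1)\nu+N}.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 1]{LJ}}]\label{cor:bcgm}
With $\Mt$ transmit antennas and $M$ modes, the same formula holds with $\min(\Mt,M)$ in place of $M$.
\end{corollary}

Achievability in the corollary follows from the theorem by leaving the surplus antennas or modes unused. Both converses are proved in Appendix \ref{app:conv}.

\subsection{Theorem \ref{thm:bcgm}: Proof of Achievability}\label{sec:ach}
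\subsubsection{The precoding scheme}
The following lemma holds for any $\Mt$. It lets each member of a group observe the group's vectors through all $M$ modes, free of interference.

\begin{lemma}\label{lem:align}
Let $\ell=M^K$, and give every group $\cS$ a list of $\ell$ input vectors $\bu_{\cS,a}\in\mathbb{C}^{\Mt}$. There is a scheme over $\T_p=\Delta\ell$ slots of one coherence block with the following properties.
\begin{enumerate}
\item Each $\bx(t)$ is a linear combination of the input vectors with fixed scalar coefficients.
\item By a fixed linear map, each Rx-$k$ obtains $\bH_k\bu_{\cS,a}+\tilde{\mathbf z}_{k,\cS,a}$ for all $\cS\ni k$ and all $a$. The noise $\tilde{\mathbf z}$ is Gaussian with a fixed nonsingular covariance, and is independent of the inputs and the channel.
\end{enumerate}
Here ``fixed'' means depending only on $(K,G,M)$.
\end{lemma}

\begin{proof}
Index the vectors of each group by $a\in[M]^K$. For every $b\in[M]^K$ allot $\Delta$ slots, said to be of \emph{type} $b$, in which each Rx-$k$ uses mode $b_k$. Call $(\cS,a)$ \emph{allowed} in type $b$ if
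\begin{equation}\label{eq:rule}
a_j=b_j\quad\text{for all } j\notin\cS .
\end{equation}
In a slot $t$ of type $b$, send
\begin{equation}
\bx(t)=\sum_{(\cS,a)\text{ allowed in type }b}c_{t,\cS,a}\,\bu_{\cS,a},
\end{equation}
with scalars $c_{t,\cS,a}$ to be chosen.

Fix a receiver $k$ and a mode $m$, and consider the slots whose type has $b_k=m$. By \eqref{eq:rule}, every pair allowed in such a slot belongs to
\[
\mathcal V=\{(\cS,a):\ k\in\cS\ \text{ or }\ a_k=m\}.
\]
In these slots Rx-$k$ therefore observes
\begin{equation}\label{eq:system}
\mathbf C_{k,m}\,\big(\bh_k^{[m]}\bu_{\cS,a}\big)_{(\cS,a)\in\mathcal V}+\text{noise},
\end{equation}
where $\mathbf C_{k,m}$ has entry $c_{t,\cS,a}$ if $(\cS,a)$ is allowed in slot $t$, and $0$ otherwise.

\emph{Send each $(\cS,a)\in\mathcal V$ to the type obtained from $a$ by overwriting its $k$th coordinate with $m$.} The pair is allowed in this type, because either the overwritten coordinate lies in $\cS$ or nothing has changed. A type $b$ with $b_k=m$ receives $M$ pairs from each group containing $k$, since $a_k$ is arbitrary. It receives the single pair $(\cS,b)$ from each other group. So it receives exactly
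\[
M\nu+(N-\nu)=\Delta
\]
pairs, which is its number of slots.

Hence the columns of $\mathbf C_{k,m}$ can be matched bijectively to its rows through allowed entries. Setting the matched coefficients to $1$ and the others to $0$ gives a permutation matrix. Thus $\det\mathbf C_{k,m}$ is a nonzero polynomial in the coefficients. The product of these $KM$ polynomials is also nonzero, so we can fix coefficients for which every $\mathbf C_{k,m}$ is invertible.

Rx-$k$ now inverts \eqref{eq:system} for each $m$. If $k\in\cS$, then $(\cS,a)\in\mathcal V$ for every $m$, so it obtains all $M$ entries of $\bH_k\bu_{\cS,a}$. The noise is a subvector of a fixed invertible image of white Gaussian noise.
\end{proof}

\subsubsection{From vectors to rates}\label{sec:rates}
This step is routine. Let $\Mt=M$. Draw the entries of all input vectors independently and uniformly from the complex disc of radius $\sqrt{\gamma P}$. A small constant $\gamma>0$ ensures the power constraint in every slot.

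Fix $k\in\cS$, and let $\bu$ stack the $\ell$ vectors of $\cS$. For each invertible value of $\bH_k$,
\begin{align*}
I\big(\bu;(\mathbf I_\ell\otimes\bH_k)\bu+\tilde{\mathbf z}\big)
&\ge h\big((\mathbf I_\ell\otimes\bH_k)\bu\big)-h(\tilde{\mathbf z})\\
&=\ell M\log(\pi\gamma P)+\ell\log|\det\bH_k|^2-h(\tilde{\mathbf z}).
\end{align*}
Mutual information is nonnegative and $\bH_k$ is almost surely invertible. By Fatou's lemma, the average over $\bH_k$ is at least $\ell M\log P-o(\log P)$.

The coherence blocks form a memoryless channel whose output includes $\bH_k$. By the channel coding theorem and a union bound over $k\in\cS$, one random codebook conveys $W_\cS$ to all its receivers with $\ell M/\T_p=M/\Delta$ DoF. Adding over the $N$ groups gives $NM/\Delta$. \hfill$\blacksquare$

\begin{remark}
The proofs in this paper use only that the mode vectors are i.i.d.\ with a density and that $\mathbb E\log(1+\|\bh\|^2)<\infty$. They are not specific to Rayleigh fading.
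\end{remark}

\section{From BCGM to MapReduce via USI}\label{sec:usi}
\subsection{Problem Formulation}
Keep the channel of Section \ref{sec:model} with $\Mt=K$, and let antenna $j$ belong to a separate transmitter Tx-$j$. Its signal may depend only on the messages it knows.

In the $(K,G,M)$ USI setting, with $G\ge2$, there is an independent message $W_{\cS,k}$ for every group $\cS$ and every $k\in\cS$. It is desired by Rx-$k$, and is known to Tx-$j$ and Rx-$j$ for all $j\in\cS\setminus\{k\}$. As in \cite{LJ}, all $GN$ messages have the same rate.

In the $(K,r,M)$ MapReduce setting, with $1\le r<K$, there is a message for every $r$-subset $\mathcal T\subset[K]$ and every $k\notin\mathcal T$. It is known to the users in $\mathcal T$ and desired by user $k$, again at a common rate. Naming it $W_{\mathcal T\cup\{k\},k}$ turns this into the USI setting with $G=r+1$.

\subsection{DoF of the USI Setting}
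\begin{theorem}[{\cite[Theorem 2]{LJ}}]\label{thm:usi}
Let $\mu=\min(M,G-1)$. The sum-DoF $d_\Sigma$ of the $(K,G,M)$ USI setting satisfies
\[
\frac{GN\mu}{(\mu-1)\nu+N}\ \le\ d_\Sigma\ \le\ \frac{GNM}{(M-1)\nu+N}.
\]
In particular, the upper bound is attained when $M\le G-1$.
\end{theorem}

The converse is proved in Appendix \ref{app:conv}.

\subsection{Proof of Achievability for Theorem \ref{thm:usi}}
Use only $\mu$ modes, and apply Lemma \ref{lem:align} with $\mu$ in place of $M$. For each $W_{\cS,k}$, choose $\mu$ transmitters in $\cS\setminus\{k\}$. Encode the message into vectors $\bv_{\cS,k,a}\in\mathbb C^K$ supported on these $\mu$ coordinates, and take as inputs
\[
\bu_{\cS,a}=\sum_{k\in\cS}\bv_{\cS,k,a}.
\]
The precoding coefficients are scalars, so $x_j(t)$ involves only the $j$th coordinates of these vectors. It therefore depends only on messages known to Tx-$j$.

For $k\in\cS$, Rx-$k$ obtains $\bH_k\bu_{\cS,a}$ in noise. It knows $\bH_k$ and every $\bv_{\cS,j,a}$ with $j\ne k$, so it subtracts their contribution. What remains is the $\mu$ nonzero coordinates of $\bv_{\cS,k,a}$, seen through a $\mu\times\mu$ submatrix of $\bH_k$ that is almost surely invertible. By Section \ref{sec:rates}, each of the $GN$ messages gets $\mu/((\mu-1)\nu+N)$ DoF. \hfill$\blacksquare$

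\subsection{DoF of MapReduce}
Substituting $G=r+1$ and $\nu=GN/K$ in Theorem \ref{thm:usi} gives the following.

\begin{corollary}[{\cite[Corollaries 2 and 3]{LJ}}]
Let $\mu=\min(M,r)$. The sum-DoF of $(K,r,M)$ MapReduce satisfies
\[
\frac{K(r+1)\mu}{(\mu-1)(r+1)+K}\ \le\ d_\Sigma\ \le\ \frac{K(r+1)M}{(M-1)(r+1)+K}.
\]
The bounds agree for $M\le r$, and equal $r+1$ for $M=1$.
\end{corollary}

\section{Conclusion}\label{sec:concl}
The denominator $M\nu+(N-\nu)$ in the groupcast DoF formula counts the preimages of a map that overwrites one coordinate. Once the slots are indexed by the modes of the receivers, this count is the only combinatorial fact needed for achievability. The gap that \cite{LJ} leaves between the MapReduce bounds for $M>r$ is not addressed here.

\appendices
\section{Converse Proofs for Theorems \ref{thm:bcgm} and \ref{thm:usi}}\label{app:conv}
Allowing the transmit antennas to cooperate can only help. We therefore consider the channel of Section \ref{sec:model} with arbitrary $\Mt$, where each message is desired by at least one receiver and each receiver may know some messages in advance. For a set $\cW$ of messages, $d(\cW)$ denotes their total DoF.

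\begin{lemma}\label{lem:conv}
Let $\cW$ be a set of messages such that any member of $\cW$ known to Rx-$k$ is desired by some Rx-$j$ with $j<k$. Let $\cU$ consist of the members of $\cW$ desired by Rx-1. Then every achievable DoF tuple satisfies
\[
(M-1)\,d(\cU)+d(\cW)\le M.
\]
\end{lemma}

\begin{proof}
Take a code of length $\T$. Introduce a virtual receiver that observes all modes of Rx-1 at once, with independent noises:
\[
Y=\big(y^{[m]}(t)\big)_{m\in[M],\,t\in[\T]},\qquad y^{[m]}(t)=\bh_1^{[m]}(t)\bx(t)+z^{[m]}(t).
\]
Reading modes modulo $M$, partition $Y$ into the $M$ sequences
\[
Y_j=\big(y^{[m_1(t)+j]}(t)\big)_{t\in[\T]},\qquad j\in[M].
\]
Let $\cF$ consist of the channel vectors of Rx-1 and all messages outside $\cW$. It is independent of $\cW$.

The mode vectors are i.i.d.\ and independent of the input. So, after a relabeling of the modes, each $Y_j$ and its channel have the same joint law with the messages as the observation and channel of Rx-1. By hypothesis, $\cF$ contains the side-information of Rx-1. Fano's inequality gives
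\begin{equation}\label{eq:fano1}
H(\cU\mid Y_j,\cF)=o(\T),\qquad j\in[M].
\end{equation}
Likewise, the part $(y^{[m_k(t)]}(t))_t$ of $Y$ is statistically equivalent to the observation of Rx-$k$. The virtual receiver can thus run the decoders of Rx-1, \dots, Rx-$K$ in this order. Each finds its side-information in $\cF$ or among the earlier outputs. A union bound and Fano's inequality give
\begin{equation}\label{eq:fano2}
H(\cW\mid Y,\cF)=o(\T).
\end{equation}

Each $Y_j$ consists of $\T$ scalar outputs, and each of them carries at most
\[
\kappa(P)=\mathbb E\log(1+\Mt P\|\bh\|^2)\le\log P+O(1)
\]
of information, by the Gaussian entropy bound. Hence
\begin{align}
M\T\kappa(P)&\ge\sum_{j=1}^M I(\cW;Y_j\mid\cF)
=\sum_{j=1}^M\big[I(\cU;Y_j\mid\cF)+I(\cW;Y_j\mid\cU,\cF)\big]\notag\\
&\ge M H(\cU)+I(\cW;Y\mid\cU,\cF)-o(\T)\label{eq:chain}\\
&\ge M H(\cU)+H(\cW)-H(\cU)-o(\T).\notag
\end{align}
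The second line uses \eqref{eq:fano1} and the independence of $Y_1,\dots,Y_M$ given $(\cW,\cF)$. The third uses \eqref{eq:fano2}. Divide by $\T\log P$, and let first $\T$ and then $P$ tend to infinity.
\end{proof}

\subsection{Converse of Theorem \ref{thm:bcgm}}
Let $\cW$ contain all messages, and let $d_\cS$ be the DoF of $W_\cS$. There is no side-information, so any receiver may be numbered first. Lemma \ref{lem:conv} gives
\[
(M-1)\sum_{\cS\ni k}d_\cS+\sum_{\cS}d_\cS\le M,\qquad k\in[K].
\]
Summing over $k$ yields
\[
\sum_\cS d_\cS\le\frac{KM}{(M-1)G+K}=\frac{NM}{(M-1)\nu+N}.
\]
This proves the converse of Theorem \ref{thm:bcgm}, and of Corollary \ref{cor:bcgm} when $\Mt\ge M$. \hfill$\blacksquare$

\subsection{Converse of Theorem \ref{thm:usi}}
Keep one message per group, namely $\cW=\{W_{\cS,\min\cS}\}_\cS$. If Rx-$k$ knows $W_{\cS,\min\cS}$, then $k\in\cS$ and $\min\cS<k$, so Lemma \ref{lem:conv} applies. Here $|\cW|=N$ and $|\cU|=\nu$. The common DoF $d$ of the messages therefore satisfies $((M-1)\nu+N)\,d\le M$, and $d_\Sigma=GNd$. \hfill$\blacksquare$

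\subsection{Converse of Corollary \ref{cor:bcgm} for $\Mt<M$}
It suffices to prove Lemma \ref{lem:conv} with $\Mt$ in place of $M$. Let $Y'=(Y_1,\dots,Y_{\Mt})$. In any slot, its outputs form a vector $\mathbf y'=\mathbf Q\bx+\mathbf z'$, where $\mathbf Q$ is square and almost surely invertible. Let $y=\bh\bx+z$ be any other output in that slot.

Given the channel, $y-\bh\mathbf Q^{-1}\mathbf y'$ has variance $1+\|\bh\mathbf Q^{-1}\|^2$, and $y$ has second moment at most $1+\Mt P\|\bh\|^2$. Thus
\[
h(y\mid\mathbf y',\bh,\mathbf Q)-h(z)\le\epsilon(P):=\mathbb E\log\big(1+\min\{\|\bh\mathbf Q^{-1}\|^2,\ \Mt P\|\bh\|^2\}\big).
\]
By dominated convergence, $\epsilon(P)=o(\log P)$. The chain rule gives
\[
I(\cW;Y'\mid\cU,\cF)\ge I(\cW;Y\mid\cU,\cF)-(M-\Mt)\T\epsilon(P).
\]
Now repeat \eqref{eq:chain}, summing only over $j\le\Mt$. \hfill$\blacksquare$

\section{Shorter Precoding Blocks}\label{app:short}
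The proofs above are complete without this appendix, which concerns finite coherence times. For $M\ge2$ the block length in \cite{LJ} is $\Delta(M-1)^{N-1}$, while Lemma \ref{lem:align} uses $\Delta M^K$. The latter is often much smaller, but it is larger in some cases, for instance when $M=2$.

Indexing by receivers also shortens the two-phase MDS scheme of \cite{LJ}. The resulting block length always divides theirs, so nothing is lost relative to \cite{LJ} at any finite $\T_c$.

\begin{lemma}\label{lem:short}
For $M\ge2$, Lemma \ref{lem:align} also holds for some $\ell$ dividing $(M-1)^{\min(K,N)-1}$.
\end{lemma}

\begin{proof}
Put $q=M-1$ and label the modes by $\mathbb Z_q\cup\{*\}$. Let $\Gamma$ be the subgroup of $\mathbb Z_q^K$ generated by the $N$ indicator vectors $\mathbf 1_\cS$. Its order divides both $q^K$ and $q^N$.

Call a coset of $\langle\mathbf 1_\cS\rangle$ in $\Gamma$ an \emph{$\cS$-line}. There are $\ell=|\Gamma|/q$ of them, and we use them to index the inputs of $\cS$. Along an $\cS$-line, coordinate $k$ takes every value of $\mathbb Z_q$ once if $k\in\cS$, and is constant otherwise. Choose distinct nonzero scalars $\lambda_\cS$, and use two kinds of slots.
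\begin{enumerate}
\item For each $b\in\Gamma$ and $0\le i<\nu$, send $\sum_\cS\lambda_\cS^i\,\bu_{\cS,\,b+\langle\mathbf 1_\cS\rangle}$. Rx-$k$ uses mode $b_k$.
\item For each $\cS$ and each $\cS$-line $L$, send $\bu_{\cS,L}$ alone. Rx-$k$ uses mode $*$ if $k\in\cS$, and otherwise the constant $k$th coordinate of $L$.
\end{enumerate}
This takes $\nu q\ell+N\ell=\Delta\ell$ slots.

Slots of the second kind give Rx-$k$ every term with $k\notin\cS$ that occurs in slots of the first kind. After subtracting these, it has an invertible $\nu\times\nu$ Vandermonde system for each $b$. Solving these systems yields $\bh_k^{[m]}\bu_{\cS,L}$ for all $\cS\ni k$, all $L$ and all $m\in\mathbb Z_q$. Mode $*$ is observed directly. All operations are fixed and invertible, so the noise is as required.
\end{proof}

For $(K,G,M)=(6,3,3)$, the block length is $20{,}971{,}520$ in \cite{LJ}, $29{,}160$ in Lemma \ref{lem:align}, and at most $1{,}280$ in Lemma \ref{lem:short}.

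\end{document}
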